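# Short proofs of the Chaput–Fresse–Gobet theorems on orbits of parabolically induced subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=L\ltimes U$ be a parabolic subgroup of a reductive group $G$, and let $M\subset L$ be spherical. Chaput, Fresse and Gobet parametrized the orbits of $M\ltimes U$ on $G/B$ and proved that each is an affine bundle over an $M$-orbit in the flag variety of $L$. We deduce their theorem from two inclusions for the stabilizer of one point, without the Białynicki-Birula theorem or any limit argument. We also give short proofs of their two theorems on the Bruhat order.

## 1. The main theorem and previous work

Let $G$ be a connected reductive group over an algebraically closed field $\mathbb K$ of characteristic zero. Fix a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$. Write $P=L\ltimes U$ for the Levi decomposition with $T\subset L$. Let $\tau:\mathbb K^*\to T$ be a cocharacter defining $P$, so that $L=Z_G(\tau)$. A superscript $\tau$ denotes the set of $\tau(\mathbb K^*)$-fixed points.

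Put $B_L=B\cap L$ and $\mathcal B_L=L/B_L$. Since $B=UB_L$, we identify $P/B$ with $\mathcal B_L$. Let $W$ and $W_P$ be the Weyl groups of $G$ and $L$. Let $\ell$ be the length function, and ${}^PW$ the set of shortest representatives of $W_P\backslash W$. For $w\in W$ put
$$x_w=wB/B,\qquad C_w=Bx_w,\qquad \mathcal P_w=Px_w .$$

Let $M\subset L$ be a closed subgroup and $H=M\ltimes U$. Choose $\Xi\subset L$ so that the sets $\mathcal M(\xi)=M\xi B_L/B_L$, for $\xi\in\Xi$, list the $M$-orbits on $\mathcal B_L$ without repetition. As in the Białynicki-Birula theorem, an *affine bundle* is a Zariski locally trivial fibration whose fibre is an affine space.

**Theorem A** ([CFG, Theorem 7.2]). *For $(w,\xi)\in{}^PW\times\Xi$, put $\mathcal H_{w,\xi}=H\xi x_w$.*

*(a) Every $H$-orbit on $G/B$ equals $\mathcal H_{w,\xi}$ for a unique pair $(w,\xi)$.*

*(b) We have $\mathcal H_{w,\xi}^\tau=M\xi x_w$, and this variety is $M$-equivariantly isomorphic to $\mathcal M(\xi)$.*

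*(c) The formula $\phi_w(gup)=gp$, for $g\in L$, $u\in U$ and $p\in\mathcal P_w^\tau$, defines an affine bundle $\phi_w:\mathcal P_w\to\mathcal P_w^\tau$. It satisfies $\phi_w^{-1}(\mathcal H_{w,\xi}^\tau)=\mathcal H_{w,\xi}$ and restricts to an affine bundle*
$$\mathcal H_{w,\xi}\longrightarrow\mathcal H_{w,\xi}^\tau\cong\mathcal M(\xi)$$
*with fibre $\mathbb A^{\ell(w)}$. In particular, $\dim\mathcal H_{w,\xi}=\ell(w)+\dim\mathcal M(\xi)$.*

This is the main result of [CFG]. There $M$ is assumed spherical, which means that $\Xi$ is finite. The motivating example of $H$ is the centralizer of a nilpotent element of height two.

### Previous proofs

The parametrization (a) goes back to Brion's treatment of parabolic induction [Bri]; see also [AP, Lemma 2.5]. Fibrations of parabolic orbits over flag varieties of the Levi subgroup are well known, for instance from motivic decompositions [CGM, Bro].

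The only proof of the whole of Theorem A that I know is the one in [CFG]. It identifies the components of $(G/B)^\tau$, using the theorem on Borel subgroups of torus centralizers. It then applies the Białynicki-Birula theorem [BB] and identifies the attracting sets with the $P$-orbits. Finally it shows that every $H$-orbit meets the fixed locus in exactly one $M$-orbit. Each of these three steps involves a limit computation.

The other two theorems of [CFG] are stated below as Theorems B and C.

- Theorem B describes the cover relations of an order on a quotient of a Coxeter group. Its proof in [CFG] follows ten lemmas and uses results of Deodhar on parabolic quotients and of Dyer on dihedral reflection subgroups. Some of those lemmas are generalized in [CG]. The theory of quasiparabolic sets [RV, §§3, 5] gives another route to gradedness.
- Theorem C identifies this order with an orbit closure order in type $A$. Its proof in [CFG] uses the classification of degenerations that Boos and Reineke [BR] obtained from quiver representations, followed by a case analysis. The statement appears earlier in [Be, §2], with an induction over minimal parabolic subgroups, and in [BP, Lemma 7.3.1].

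### What is new

The contribution is the proofs; the tools are classical.

For Theorem A we construct the projection $\mathcal P_w\to\mathcal B_L$ first. Each of its fibres is both a $U$-orbit and a translate of the cell $C_w$, and all three assertions follow from this one identity. The Białynicki-Birula theorem, the theorem on torus centralizers and the limit computations all disappear, and the local trivializations are explicit. Sphericity is not used, and a short remark removes the assumption on the characteristic.

Theorem B is deduced from the subword property by one lemma and one induction. Theorem C is deduced directly from the Bruhat decomposition, with no quivers, induction or case analysis. No result of [CFG] is used.

## 2. Proof of Theorem A

Let $\Phi^\pm$ be the sets of positive and negative roots, and $\Phi_L^+$ the set of positive roots of $L$. We use the following textbook facts about the Bruhat decomposition; see [Sp, §§8.3–8.5] and [BjB, §§2.4, 4.4].

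**(F1)** We have $G/B=\bigsqcup_{w\in W}C_w$. Root subgroups identify $C_w$ with $\mathbb A^{\ell(w)}$. The origin is $x_w$, and $T$ acts linearly with weights $\Phi^+\cap w\Phi^-$.

**(F2)** If $\ell(vw)=\ell(v)+\ell(w)$, then $BvBx_w=C_{vw}$.

**(F3)** We have $P=\bigsqcup_{v\in W_P}BvB$. Every element of $W$ is uniquely $vw$ with $v\in W_P$ and $w\in{}^PW$, and the lengths add. For $w\in{}^PW$ we have $w^{-1}\Phi_L^+\subset\Phi^+$.

**(F4)** The map $L\to\mathcal B_L$ has sections over the open Bruhat cell and its translates, which cover $\mathcal B_L$.

**The projection.** Fix $w\in{}^PW$. By (F2) and (F3), $\mathcal P_w=\bigsqcup_{v\in W_P}C_{vw}$. So the sets $\mathcal P_w$, for $w\in{}^PW$, partition $G/B$. Moreover,
$$B_L\subset \operatorname{Stab}_P(x_w)\subset B. \tag{1}$$
The first inclusion holds because $w^{-1}\Phi_L^+\subset\Phi^+$. For the second, an element of $BvB$ with $v\in W_P$ sends $x_w$ into $C_{vw}$, and this cell contains $x_w$ only if $v=1$.

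Since $\mathcal P_w\cong P/\operatorname{Stab}_P(x_w)$, the two inclusions give $L$-equivariant morphisms
$$\mathcal B_L\xrightarrow{\ \iota\ }\mathcal P_w\xrightarrow{\ q\ }P/B=\mathcal B_L,
\qquad \iota(gB_L)=gx_w,\quad q(px_w)=pB .$$
We have $q\iota=\mathrm{id}$, so $\iota$ is an isomorphism onto its image. Also $C_w=UB_Lx_w=Ux_w$ by (1). Hence, for every $g\in L$,
$$q^{-1}(gB_L)=gC_w=Ugx_w. \tag{2}$$

**Proof of (a).** By (2),
$$q^{-1}(\mathcal M(\xi))=UM\xi x_w=\mathcal H_{w,\xi}. \tag{3}$$
The sets $\mathcal M(\xi)$ partition $\mathcal B_L$, so the orbits $\mathcal H_{w,\xi}$ partition $\mathcal P_w$.

**Proof of (b).** By (F1) and (F3), no weight of $C_w$ is a root of $L=Z_G(\tau)$. Thus $x_w$ is the only $\tau$-fixed point of $C_w$. Since $L$ commutes with $\tau$, the only fixed point of the fibre $gC_w$ is $gx_w$. Therefore $\mathcal P_w^\tau=\iota(\mathcal B_L)$, and (3) gives
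$$\mathcal H_{w,\xi}^\tau=\iota(\mathcal M(\xi))=M\xi x_w .$$

**Proof of (c).** Let $\sigma:\Omega\to L$ be a local section as in (F4). By (2), the map
$$\Omega\times C_w\longrightarrow q^{-1}(\Omega),\qquad (y,c)\longmapsto\sigma(y)c \tag{4}$$
is an isomorphism, with inverse $z\mapsto\bigl(q(z),\,\sigma(q(z))^{-1}z\bigr)$. So $\phi_w:=\iota q:\mathcal P_w\to\mathcal P_w^\tau$ is an affine bundle with fibre $C_w\cong\mathbb A^{\ell(w)}$.

The map $\phi_w$ is $L$-equivariant, $U$-invariant and the identity on $\mathcal P_w^\tau$, so it is given by the stated formula. By (3) and (b), $\phi_w^{-1}(\mathcal H_{w,\xi}^\tau)=\mathcal H_{w,\xi}$. Restricting the bundle proves the remaining assertions. ∎

The following remarks are not needed for the proof.

**Remark 1 (equivariance).** The charts (4) are $\tau$-equivariant, with $\tau$ acting trivially on $\Omega$ and linearly with positive weights on $C_w$. So the description $\phi_w(z)=\lim_{t\to0}\tau(t)z$ used in [CFG] follows as a consequence.

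**Remark 2 (any characteristic).** Characteristic zero was used only to see that $q$ is a morphism. In general, let $v$ be the longest element of $W_P$. On the open cell $C_{vw}\subset\mathcal P_w$, the map $q$ is $ux_{vw}\mapsto ux_v$, where $u$ runs over the product of root subgroups in (F1). So $q$ is a morphism on this cell, and hence everywhere by $P$-equivariance. Theorem A therefore holds in every characteristic.

## 3. Cover relations

In this section $(W,S)$ is any Coxeter system, with Bruhat order $\le$ and cover relation $\lessdot$. Let $I,J,K\subset S$ be disjoint subsets such that $W_{I\cup J\cup K}=W_I\times W_J\times W_K$. Let $x\mapsto x^*$ be an isomorphism of Coxeter systems $W_I\to W_J$. For $A\subset S$, write $W^A$ for the set of shortest representatives of $W/W_A$. Put
$$D=\{xx^*k: x\in W_I,\ k\in W_K\},\qquad R=W^{J\cup K}=W^{I\cup J\cup K}W_I .$$
The set $R$ is called $W(I,J,K)$ in [CFG].

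Every $u\in W$ factors uniquely, with lengths adding, as
$$u=axy^*k,\qquad a\in W^{I\cup J\cup K},\quad x,y\in W_I,\quad k\in W_K. \tag{5}$$
Right multiplication by $D$ preserves $a$ and $xy^{-1}$, and $y^*D=y^{-1}D$. So $\bar u:=axy^{-1}$ is the unique element of $R\cap uD$, and $\ell(\bar u)\le\ell(u)$.

For $w\in R$, let $\operatorname{Min}(w)=\{u\in wD:\ell(u)=\ell(w)\}$. For $w,w'\in R$, write $w'\le_{\mathcal O}w$ if some $u\in w'D$ satisfies $u\le w$.

**Theorem B** ([CFG, Proposition 8.1, Theorem 8.16, Corollary 8.17]). *The relation $\le_{\mathcal O}$ is a partial order on $R$, graded by $\ell$. For $w,w'\in R$, the following are equivalent:*

1. *$w$ covers $w'$ for $\le_{\mathcal O}$.*
2. *There are $u\in\operatorname{Min}(w)$ and $u'\in\operatorname{Min}(w')$ with $u'\lessdot u$.*
3. *There is $u'\in\operatorname{Min}(w')$ with $u'\lessdot w$.*
4. *For every $u\in\operatorname{Min}(w)$ there is $u'\in\operatorname{Min}(w')$ with $u'\lessdot u$.*

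The subword property [BjB, §2.2] says that $[1,u]=\{1,s_1\}\cdots\{1,s_m\}$ for every reduced word $u=s_1\cdots s_m$. Hence $[1,uv]=[1,u][1,v]$ whenever the lengths add. Since $\{1,s\}^2=\{1,s\}$, it also gives
$$\{1,s\}[1,u]=[1,\max(u,su)]\qquad(s\in S). \tag{6}$$
It follows that every product $[1,u][1,v]$ is an interval $[1,z]$. The element $z$ is the usual Demazure product of $u$ and $v$.

Put $\Lambda(u)=[1,u]D$. Then $w'\le_{\mathcal O}w$ means $w'\in\Lambda(w)$.

**Lemma.** *For every $u\in W$ there is $\hat u\in R$ such that*
$$\Lambda(\hat u)=\Lambda(u),\qquad \bar u\le\hat u,\qquad \ell(\hat u)\le\ell(u).$$
*In particular, $\Lambda(u)=\Lambda(w)$ for all $u\in\operatorname{Min}(w)$.*

*Proof.* Factor $u$ as in (5), and write $[1,x][1,y^{-1}]=[1,z]$. Then $z\in W_I$, $xy^{-1}\le z$ and $\ell(z)\le\ell(x)+\ell(y)$. Since $t^*D=t^{-1}D$ for all $t\in W_I$,
$$\Lambda(u)=[1,a][1,x][1,y^*]D=[1,a][1,x][1,y^{-1}]D=\Lambda(az).$$
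Take $\hat u=az$. If $u\in\operatorname{Min}(w)$, then $w\le\hat u$ and $\ell(\hat u)\le\ell(w)$, so $\hat u=w$. ∎

*Proof of Theorem B.* Suppose $w'\le_{\mathcal O}w$, say $w'=\bar u$ with $u\le w$. The lemma gives
$$\Lambda(w')\subset\Lambda(\hat u)=\Lambda(u)\subset\Lambda(w).$$
Thus $w'\le_{\mathcal O}w$ is equivalent to $\Lambda(w')\subset\Lambda(w)$. If also $w'\ne w$, then $\ell(w')\le\ell(u)<\ell(w)$. So $\le_{\mathcal O}$ is a partial order, and $\ell$ is strictly increasing on it.

We claim that whenever $w'<_{\mathcal O}w$, there is $z\in R$ with
$$w'\le_{\mathcal O}z<_{\mathcal O}w\quad\text{and}\quad \ell(z)=\ell(w)-1 .$$
We use induction on $\ell(w)$. Write $w=sv$ with $s\in S$ and $\ell(v)=\ell(w)-1$. Then $v\in W^{J\cup K}=R$ and $\Lambda(w)=\{1,s\}\Lambda(v)$. If $w'\in\Lambda(v)$, take $z=v$.

Otherwise $sw'\in\Lambda(v)$. Also $sw'\notin vD$, because $w'\ne w$. By induction there is $z_0\in R$ with
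$$sw'\in\Lambda(z_0)\subset\Lambda(v),\qquad \ell(z_0)=\ell(w)-2 .$$
By (6) and the lemma, $\{1,s\}\Lambda(z_0)=\Lambda(z)$ for some $z\in R$ with $\ell(z)\le\ell(w)-1$. Then $w'\in\Lambda(z)\subset\Lambda(w)$. The inclusion $\Lambda(z_0)\subset\Lambda(z)$ is strict, because $w'\notin\Lambda(v)$. Hence $\ell(z)>\ell(z_0)$, which proves the claim.

Consequently the order is graded by $\ell$, and condition 1 is equivalent to
$$w'\in\Lambda(w)\quad\text{and}\quad\ell(w')=\ell(w)-1. \tag{7}$$
Fix any $u\in\operatorname{Min}(w)$, so that $\Lambda(u)=\Lambda(w)$. If (7) holds, some $u'\in w'D$ satisfies $u'<u$. The inequalities
$$\ell(w')\le\ell(u')<\ell(u)=\ell(w')+1$$
then force $u'\in\operatorname{Min}(w')$ and $u'\lessdot u$. Conversely, the existence of such a $u'$ implies (7). Since $u\in\operatorname{Min}(w)$ was arbitrary, each of conditions 2, 3 and 4 is equivalent to (7). ∎

## 4. Orbit closures in type $A$

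Let $G=\mathrm{GL}_n$, let $B$ be the upper triangular subgroup, and let $P\supset B$ have diagonal blocks of sizes $r,\ n-2r,\ r$. Let $e$ be the matrix whose upper right block is $1_r$ and whose other blocks vanish. Its centralizer is
$$Z=M\ltimes U,\qquad M=\{\operatorname{diag}(a,b,a):a\in\mathrm{GL}_r,\ b\in\mathrm{GL}_{n-2r}\}.$$
In Section 3 take $W=\mathfrak S_n$, $s_i^*=s_{n-r+i}$ and
$$I=\{s_1,\dots,s_{r-1}\},\quad K=\{s_{r+1},\dots,s_{n-r-1}\},\quad J=\{s_{n-r+1},\dots,s_{n-1}\}.$$
Then $D$ is the group of permutation matrices in $Z$.

**Theorem C** ([CFG, Theorem 9.1]). *The maps $w\mapsto\mathbb O_w=Zx_{w^{-1}}$ and $w\mapsto\mathcal O_w=Bw\cdot e$ are bijections from $R$ onto the set of $Z$-orbits on $G/B$ and the set of $B$-orbits on $G\cdot e$, respectively. Moreover,*
$$\mathbb O_{w'}\subset\overline{\mathbb O_w}\iff\mathcal O_{w'}\subset\overline{\mathcal O_w}\iff w'\le_{\mathcal O}w .$$

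We need one more standard fact [Sp, §8.5]: the Schubert variety $X_u=\overline{C_u}$ contains $x_v$ if and only if $v\le u$.

*Proof.* Both $\mathbb O_w$ and $\mathcal O_w$ correspond to the double coset $BwZ$, the former after inversion. The quotient maps from $G$ are open, so these correspondences preserve closure relations. It suffices to treat the orbits $\mathbb O_w$.

The $M$-orbits on $\mathcal B_L$ correspond to the $\mathrm{GL}_r$-orbits on pairs of complete flags in $\mathbb K^r$. By the Bruhat decomposition we may take $\Xi=W_I$. Since $W_I\cdot{}^PW=R^{-1}$, Theorem A(a) gives the bijection.

Let $w\in R$ and $u=w^{-1}$. We first show that
$$\overline{Zx_u}=ZX_u. \tag{8}$$
Let $B'\subset B$ consist of the matrices $\operatorname{diag}(1,1,b)$ with $b$ upper triangular. Then $B=(B\cap Z)B'$, and $B'$ fixes $x_u$ because $w\in W^J$. Thus $C_u\subset Zx_u$, which gives $Zx_u\subset ZX_u\subset\overline{Zx_u}$. The set $ZX_u$ is the projection to $G/B$ of the closed set
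$$\{(z(B\cap Z),y):z^{-1}y\in X_u\}\subset Z/(B\cap Z)\times G/B .$$
The variety $Z/(B\cap Z)$ is the flag variety of $M$, so it is complete. Hence $ZX_u$ is closed, and (8) follows.

Next we show that, for every $v\in W$,
$$x_v\in ZX_u\iff dv\le u\ \text{ for some }d\in D. \tag{9}$$
The implication from right to left holds because $D\subset Z$. Conversely, suppose $zx_v\in X_u$ with $z\in Z$. The Bruhat decomposition of $M$ gives $z\in BdB$ for some $d\in D$. Since $X_u$ is $B$-stable, $C_v\cap d^{-1}X_u$ is nonempty. This set is closed in $C_v$ and $T$-stable. By (F1), a regular dominant cocharacter contracts $C_v$ to $x_v$, so the set contains $x_v$. Thus $x_{dv}\in X_u$, that is, $dv\le u$.

Now take $v=w'^{-1}$. Since inversion preserves the Bruhat order, (8) and (9) show that $\mathbb O_{w'}\subset\overline{\mathbb O_w}$ if and only if $w'd^{-1}\le w$ for some $d\in D$. This is the definition of $w'\le_{\mathcal O}w$. ∎

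Descriptions of these closures in the spirit of (8) occur in [Be, §2] and [J]. The direct argument for (9) is what replaces the induction of [Be] and the case analysis of [CFG].
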